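\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Problem}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde O}

\title{Approximate all-pairs distances in optimal time,\\ for low density graphs and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Low density graphs are a model of road networks that permits crossings, grids and long detours. They are known to have $(1+\eps)$-approximate distance oracles of near-linear size. However, the fastest known algorithms for building such an oracle, or even for approximating the diameter, are randomised and take $\Ot(n^{3/2})$ time. We give deterministic algorithms for both tasks that take $\Ot(n\eps^{-2})$ time in the plane and $\Ot(n^{2-2/d}\eps^{-2})$ time in $\mathbb R^d$. For the diameter, we prove that the exponents of both $n$ and $\eps$ are optimal under the Strong Exponential Time Hypothesis.

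These bounds follow from a theorem about all undirected graphs. Given an unweighted graph with $m$ edges, we compute in $\Ot(m\eps^{-2}+(m/\beta)^2)$ time a table from which every distance can be read with multiplicative error $1+\eps$ and additive error $\beta$. A variant has no multiplicative error. It approximates the diameter of any sparse graph to within an additive $n^a$ in $\Ot(n^{2-2a})$ time, for every $0<a\le 1/3$. This improves the previous bound of $\Ot(n^{2-a})$, and matches a conditional lower bound of Chechik et al.\ from 2014.
\end{abstract}

\section{Introduction}
\label{section:introduction}

\subsection{Motivation}

A route planner first preprocesses a road network and then answers distance queries on it. On a continental network, both phases must be fast. A graph class that aims to explain the success of route planners should therefore account for their preprocessing time, as well as for their size and query time.

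\textbf{Low density graphs.} A geometric graph has low density if every disc meets only a few edges that are longer than its radius. The density of several city road networks has been measured and found to be small~\cite{chen}. Gudmundsson and Wong~\cite{gw} showed that a $\lambda$-low-density graph in the plane has a $(1+\eps)$-approximate distance oracle with $O(n\lambda^2\eps^{-4}\log n)$ size and constant query time. Their preprocessing is randomised and takes $O(n^{3/2}\lambda^3\eps^{-4}\log n)$ expected time. The same $n^{3/2}$ term appears in their algorithms for the diameter, the radius and the stretch factor. They asked whether these algorithms can be made faster, whether the preprocessing can be derandomised, and whether the results extend to lanky graphs. The first two questions lead to the following problem.

\begin{open}
\label{open:lowdensity}
Can all distances in a low density graph be $(1+\eps)$-approximated after deterministic, near-linear time preprocessing?
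\end{open}

For planar graphs and unit disc graphs, near-linear time algorithms rely on shortest path separators~\cite{chanskrepetos,thorup,weimannyuster}. Low density places no restriction on which edges cross, so from far away a low density graph may resemble an arbitrary sparse graph. This suggests looking at general graphs.

\textbf{General graphs.} In a connected unweighted graph, $O(n/\beta)$ vertices suffice to come within distance $\beta$ of every vertex. Hence a table with $O((n/\beta)^2)$ entries describes all distances up to an additive error of $O(\beta)$. Filling the table by breadth-first searches takes $O(mn/\beta)$ time. For sparse graphs and $\beta=n^a$, the table has $n^{2-2a}$ entries but takes $n^{2-a}$ time to fill. Chechik, Larkin, Roditty, Schoenebeck, Tarjan and Vassilevska Williams~\cite{chechik} noted that nothing faster was known, even for the diameter. They proved that an additive $n^a$-approximation of the diameter needs $n^{2-2a-o(1)}$ time under the Strong Exponential Time Hypothesis (SETH). To the best of our knowledge, this gap has not been narrowed since.

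\begin{open}
\label{open:additive}
Does an additive $n^a$-approximation of the diameter of a sparse graph take $n^{2-a}$ time, or $n^{2-2a}$ time?
\end{open}

The two problems share an obstacle: the answer is a small table, but each of its rows appears to need a search of the whole graph.

\subsection{Contributions}

We show how to fill such a table in time close to its size. All our algorithms are deterministic. Table~\ref{table:results} compares them with previous work.

For any undirected graph with $m$ edges of total length $L$, we approximate all distances with multiplicative error $1+\eps$ and additive error $\beta$ in $\Ot(m\eps^{-2}+(L/\beta)^2)$ time (Theorem~\ref{theorem:nearadditive}). For unweighted graphs and fixed $\eps$, we can replace $L$ by $n$ once $\beta$ is at least logarithmic. One consequence is a near-linear time approximation scheme for the diameter of every unweighted graph whose diameter is at least $\sqrt n$.

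We use this theorem to answer Open Problem~\ref{open:lowdensity} positively. For $\lambda$-low-density graphs in $\mathbb R^d$, we build an oracle with constant query time, and approximate all eccentricities, in $\Ot(\lambda^2n^{2-2/d}\eps^{-2})$ time (Theorem~\ref{theorem:lowdensity}). In the plane this is near-linear, and it also yields the stretch factor. We prove that under SETH no algorithm for the diameter is polynomially faster, in any dimension and for any polynomial dependence of $\eps$ on $n$ that makes the bound subquadratic (Theorem~\ref{theorem:lowerbound}).

Finally, we obtain a purely additive error $\beta$ in $\Ot(m\sqrt{n/\beta}+(n/\beta)^2)$ time (Theorem~\ref{theorem:additive}). Under SETH, this settles Open Problem~\ref{open:additive} for $0<a\le1/3$, where the answer is $n^{2-2a}$. For $1/3<a<1$ we improve the upper bound by a polynomial factor, but we do not close the gap.

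\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|}
\hline
& Previous time & Our time & Lower bound (SETH) \\ \hline
Low density in $\mathbb R^2$, oracle & $\Ot(n^{3/2}\eps^{-4})$~\cite{gw} & $\Ot(n\eps^{-2})$ & -- \\ \hline
Low density in $\mathbb R^2$, diameter & $\Ot(n^{3/2})$, fixed $\eps$~\cite{gw} & $\Ot(n\eps^{-2})$ & $(n\eps^{-2})^{1-o(1)}$ (new) \\ \hline
Low density in $\mathbb R^d$, diameter & -- & $\Ot(n^{2-2/d}\eps^{-2})$ & $(n^{2-2/d}\eps^{-2})^{1-o(1)}$ (new) \\ \hline
Sparse graphs, diameter $+\,n^a$ & $\Ot(n^{2-a})$~\cite{chechik} & $\Ot(n^{2-2a}+n^{(3-a)/2})$ & $n^{2-2a-o(1)}$~\cite{chechik} \\ \hline
\end{tabular}
\caption{Running times. The first three rows concern $(1+\eps)$-approximations and constant density.}
\label{table:results}
\end{table}

\subsection{Previous work}

The oracle of Gudmundsson and Wong~\cite{gw} is the closest earlier result on low density graphs. It follows Gao and Zhang~\cite{gaozhang}, who studied unit disc graphs, in storing one distance for each pair of a well-separated pair decomposition. For unit disc graphs, such decompositions were made smaller by Har-Peled, Raichel and Robson~\cite{hrr}, and were recently shown to have linear size by Gao~\cite{gao} and by de Berg, Gudmundsson and Wong~\cite{bgw}. Our concern is the time needed to compute the stored distances. Our oracle has more logarithmic factors in its size than the one in~\cite{gw}. If their size bound is preferred, then our oracle can be used to fill their lookup table, which reduces their expected preprocessing time to $\Ot(n\lambda^2\eps^{-4})$.

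For general graphs, the closest result is that of Dor, Halperin and Zwick~\cite{dhz}, who approximate all distances in an unweighted graph with additive error $O(\log n)$ in $\Ot(n^2)$ time. Cohen and Zwick~\cite{cohenzwick} treat weighted graphs. The induction in our Lemma~\ref{lemma:merge} is that of~\cite{dhz}, applied to clusters in place of vertices. Jin, Kirkpatrick, Stawarz and Vassilevska Williams~\cite{jin} combine the same method with clusters of constant diameter to obtain small constant errors. These algorithms list all pairs, so they take at least quadratic time. For the diameter, subquadratic algorithms are known with approximation factor $3/2$ or more; see~\cite{rodittyvw,chechik} and the recent work~\cite{kirkpatrick}.

We borrow several other ideas. Ball growing is due to Awerbuch~\cite{awerbuch}. Hitting all long shortest paths with few vertices goes back to Ullman and Yannakakis~\cite{ullman}. Replacing a region by a clique on its boundary is standard in route planning~\cite{crp}. Treating large and small neighbourhoods differently appears in the work of Aingworth, Chekuri, Indyk and Motwani~\cite{acim}, and doing so at a sequence of scales underlies hopsets and near-additive spanners~\cite{cohen,elkinpeleg,thorupzwick}. Our constant query time uses the Ramsey partition idea of Mendel and Naor~\cite{mendelnaor}, and we remove the spread by the usual contraction of short edges~\cite{kleinsub,hpm}. Our lower bound builds on the reduction of Roditty and Vassilevska Williams~\cite{rodittyvw}. What is new in our algorithms is the combination of a quadratic-time merging step on a small vertex set with a recursion in which the total quadratic cost does not grow.

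\subsection{Other graph classes}

Our upper bounds never use the embedding. They depend only on a parameter of the graph metric, which we call its growth (Definition~\ref{definition:growth}). They therefore also apply to lanky graphs~\cite{lethan}, as asked in~\cite{gw}, and to the unweighted bounded growth graphs of Blum, Funke and Storandt~\cite{bfs}. They also apply when edges carry travel times, provided that the speeds are within a constant factor of each other.

\section{Definitions}
\label{section:definitions}

All graphs are undirected and connected, have positive edge lengths, and may have parallel edges. The input graph $G=(V,E)$ has $n\ge2$ vertices and $m$ edges, and $d_G$ is its shortest path metric. The eccentricity of $v$ is $\max_u d_G(u,v)$. The diameter and the radius are the largest and the smallest eccentricity. We assume $0<\eps\le1$, and a $(1+\eps)$-approximation of $x$ is a number in $[x,(1+\eps)x]$. The notation $\Ot(\cdot)$ hides powers of $\log m$, and the dimension $d\ge2$ is a constant. We use the floating-point word RAM of~\cite{hpm} and, as in~\cite{gw}, treat arithmetic on lengths as exact.

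We begin with the two geometric graph classes. In both, vertices are points of $\mathbb R^d$, and edges are segments with their Euclidean lengths.

\begin{definition}[Low density graph, lanky graph~\cite{dhw,lethan}]
A graph is $\lambda$-low-density if each ball, of any radius $r$, meets at most $\lambda$ edges of length at least $r$. It is $\lambda$-lanky if each ball centred at a vertex, of any radius $r$, contains exactly one endpoint of at most $\lambda$ edges of length at least $r$.
\end{definition}

Every $\lambda$-low-density graph is $\lambda$-lanky. A tiny ball around a vertex shows that the degrees are at most $\lambda$, so $m\le\lambda n$. Next, we define a counterpart of these properties that needs no embedding.

\begin{definition}[Growth]
\label{definition:growth}
A graph has growth $g\ge1$ if, for every vertex $v$ and all $0<s\le r$, at most $g\,(r/s)^2$ edges of length at least $s$ have an endpoint $u$ with $d_G(u,v)\le r$.
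\end{definition}

Our main object is the following simple form of distance oracle.

\begin{definition}[Distance table]
An $(\eps,\beta)$-table for $G$ consists of a map $p$ from $V$ to an index set, and a square array $T$ over that index set, such that for all $u,v\in V$,
\[
d_G(u,v)\;\le\;T[p(u),p(v)]\;\le\;(1+\eps)\,d_G(u,v)+\beta .
\]
Here we also allow $\eps=0$ or $\beta=0$.
\end{definition}

A table answers queries in constant time. After unused indices are deleted, its row maxima approximate all eccentricities, and hence the diameter and the radius, with the same two errors.

\section{Technical overview}
\label{section:overview}

Consider a low density graph in the plane with diameter $D$. The edges that matter have total length $O(D\sqrt m)$, so a table with additive error $\eps D$ needs only $O(\sqrt m/\eps)$ rows. Its size is linear in $m$, but one search per row would cost $m^{3/2}$. We fill the table without further use of geometry. For this overview, assume unit lengths and ignore logarithmic factors.

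The first step, in Section~\ref{subsection:landmarks}, is to choose $K\approx n/\beta$ \emph{landmarks} that hit all shortest paths of length about $\beta$. Landmarks lie on shortest paths and not merely near them, so routing through them adds no error. We also cover the graph by slightly overlapping \emph{clusters} of radius about $\beta$, such that each piece of a shortest path between consecutive landmarks lies inside a cluster.

The second step, in Section~\ref{subsection:merge}, is to merge the clusters. Suppose that we know the distances between the landmarks within each cluster. A cluster with $b$ landmarks runs one search, which passes only through clusters with at most about $b$ landmarks. It reaches the larger clusters through estimates that they have already computed. This search costs $Kb$, so all searches together cost $K^2$. The error is only about $\beta$, because an estimate is passed on only once for each doubling of $b$.

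It remains to find the distances within the clusters. We can exempt a few \emph{heavy} clusters, by running an exact search of the whole graph from each of them. In Section~\ref{subsection:additive}, we exempt $\sqrt K$ clusters and solve the others exactly.

\begin{theorem}[restate of Theorem~\ref{theorem:additive}]
If all edges have length at most $1$ and $\beta\le n$ is at least polylogarithmic, then a $(0,\beta)$-table can be computed in $\Ot(m\sqrt{n/\beta}+(n/\beta)^2)$ time.
\end{theorem}

In Section~\ref{subsection:together}, we solve the other clusters recursively with additive error $\eps\beta$. This error is paid once per length $\beta$ of a path, so it becomes a multiplicative error $\eps$. The higher precision makes the quadratic cost grow by a factor $\eps^{-2}$. We cancel this factor by exempting $\eps^{-2}$ clusters, so that each remaining cluster holds at most an $\eps^2$ fraction of the graph.

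\begin{theorem}[restate of Theorem~\ref{theorem:nearadditive}a]
If the edges have total length $L$, then an $(\eps,\beta)$-table can be computed in $\Ot(m\eps^{-2}+(L/\beta)^2)$ time.
\end{theorem}

In Section~\ref{section:lowdensity}, we return to low density graphs. We build a table for each part of a few hierarchical partitions, and locate the right table for a query with a lowest common ancestor computation.

\begin{theorem}[restate of Theorem~\ref{theorem:lowdensity}]
For a $\lambda$-low-density graph in $\mathbb R^d$, a $(1+\eps)$-approximate distance oracle with $O(1)$ query time, and $(1+\eps)$-approximations of all eccentricities, can be computed in $\Ot(\lambda^2n^{2-2/d}\eps^{-2})$ time.
\end{theorem}

In Section~\ref{section:lowerbound}, we prove the matching lower bound by packing an Orthogonal Vectors instance into a cube.

\section{Distance tables for general graphs}
\label{section:tables}

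Let $\Lambda=\lceil\log_2(4m)\rceil$. We keep $\Lambda$, and the meaning of $\Ot(\cdot)$, fixed when we pass from the input graph to a smaller graph. A \emph{weight function} $f$ assigns non-negative integers to the vertices, with total at most $2^\Lambda$. We write $f(S)$ for its sum over a set $S$. The degree, the constant $1$, and the indicator of a vertex set are all weight functions.

\subsection{Clusters and landmarks}
\label{subsection:landmarks}

We use one version of ball growing~\cite{awerbuch} for all decompositions in this paper.

\begin{lemma}
\label{lemma:balls}
Let $\rho>0$ and $0<\delta\le1$. Let at most three weight functions be given, one of which is the degree. In $\Ot(m)$ time one can compute vertex sets called clusters, each with two subsets called its kernel and its fringe, with the following properties.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item The kernels partition $V$. Each kernel and each cluster induces a connected subgraph of radius at most $14\Lambda\rho/\delta$.
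\item Every path of length at most $\rho$ lies inside a cluster. If one of its vertices is in no fringe, then it lies inside a kernel.
\item For each given weight function $f$, the weights of the fringes sum to at most $\delta f(V)$, and the weights of the clusters sum to at most $(1+\delta)f(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeat the following until no vertex remains. Choose a remaining vertex, and let $B_k$ be the ball of radius $k\rho$ around it in the remaining graph. Find the smallest odd $k\ge1$ such that $f(B_{k+1})\le(1+\delta)f(B_{k-1})$ for all given $f$. Output the cluster $B_{k+1}$, with kernel $B_k$ and fringe $B_{k+1}\setminus B_{k-1}$. Delete the kernel.

After $f$ has violated the inequality $j\ge1$ times, the weight of the ball is at least $(1+\delta)^{j-1}\ge2^{\delta(j-1)}$. So each $f$ causes at most $1+\Lambda/\delta$ violations. Hence $k+1\le2(4+3\Lambda/\delta)\le14\Lambda/\delta$, which proves (a).

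For (b), consider the first kernel $B_k$ that meets the path. The whole path is still present at that moment, so it lies in $B_{k+1}$. If it has a vertex outside the fringe, then that vertex is in $B_{k-1}$, and the path lies in $B_k$.

For (c), the fringe has weight at most $\delta f(B_k)$, the cluster has weight at most $(1+\delta)f(B_k)$, and the kernels are disjoint.

Finally, we grow each ball with Dijkstra's algorithm. Every violation adds a vertex to the ball, so a cluster costs $O(\Lambda)$ times the sum of its degrees. By (c), the total is $\Ot(m)$.
\end{proof}

With thin fringes, the same lemma yields the landmarks.

\begin{lemma}
\label{lemma:landmarks}
Suppose that all edges have length at most $1$, and let $s\ge1$. In $\Ot(m)$ time one can compute a non-empty set $X$ of at most $1+28\Lambda n/s$ vertices, such that every shortest path with no internal vertex in $X$ has length at most $s$.
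\end{lemma}

\begin{proof}
If $s\le28\Lambda$, take $X=V$. Otherwise, temporarily give every edge length $1$, and apply Lemma~\ref{lemma:balls} with $\rho=1$, $\delta=28\Lambda/s$, and the constant weight function. Let $X$ be the union of the fringes, plus one arbitrary vertex. The size bound follows from Lemma~\ref{lemma:balls}c.

Consider a shortest path with no internal vertex in $X$. If it has at most one edge, we are done. Otherwise, each of its edges has an endpoint in no fringe, and so lies inside a kernel. Consecutive edges share a vertex, so the whole path lies inside one kernel. By Lemma~\ref{lemma:balls}a, its endpoints are joined by a path of at most $s$ edges, which has length at most $s$.
\end{proof}

\subsection{Merging the clusters}
\label{subsection:merge}

In this subsection, all edges have length at most $1$. Let $\kappa=350\Lambda^3$ and $\beta\ge\kappa$, and put
\[
s=\beta/\kappa,\qquad r=14\Lambda^2s .
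\]
We define the \emph{$\beta$-decomposition} of $G$ as follows. Compute the set $X$ of Lemma~\ref{lemma:landmarks}, and call its $K$ elements landmarks. Then apply Lemma~\ref{lemma:balls} with $\rho=s$ and $\delta=1/\Lambda$, using the degree, the constant $1$, and the indicator of $X$ as weight functions. Discard the clusters that contain no landmark. This takes $\Ot(m)$ time, and each cluster has radius at most $r$.

For a cluster $C$, let $b_C$, $n_C$ and $m_C$ be the numbers of landmarks, vertices and edges of the induced subgraph $G[C]$. Then
\begin{equation}
\label{equation:sums}
K=\Ot(1+n/\beta),\qquad \sum_C b_C\le2K,\qquad \sum_C n_C\le2n,\qquad \sum_C m_C\le(1+1/\Lambda)\,m .
\end{equation}
The next lemma turns estimates within the clusters into a table for the whole graph.

\begin{lemma}
\label{lemma:merge}
Let $q$ clusters of the $\beta$-decomposition be marked heavy, and let the others be light. Let $\eta,\gamma\ge0$ satisfy $\eta':=\eta+2\gamma/s\le1$. Suppose that for each light cluster $C$ and all landmarks $x,y\in C$, we can look up in constant time a value $w_C(x,y)$ with
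\[
d_G(x,y)\le w_C(x,y)\le(1+\eta)\,d_{G[C]}(x,y)+\gamma .
\]
Then an $(\eta',\beta)$-table for $G$ can be computed in $\Ot((q+1)m+K^2)$ time.
\end{lemma}

\begin{proof}
Choose a landmark $x_C$ in each cluster $C$. Give heavy clusters rank $\Lambda$, and give a light cluster $C$ rank $\lfloor\log_2b_C\rfloor\le\Lambda-1$. We process the clusters in order of decreasing rank. For each cluster $C$ and each landmark $y\in X$, we compute a value $\hat d(C,y)$ such that
\begin{equation}
\label{equation:invariant}
d_G(x_C,y)\;\le\;\hat d(C,y)\;\le\;(1+\eta')\,d_G(x_C,y)+7r\,(\Lambda-\rank(C)).
\end{equation}

First, we state the algorithm. If $C$ is heavy, run Dijkstra's algorithm in $G$ from $x_C$ and use the exact distances. If $C$ is light and has rank $j$, build a graph $H_C$ on $X$ with three kinds of edges.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item For every cluster $C'$, join $x_{C'}$ to each landmark in $C'$ by an edge of length $2r$.
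\item For every cluster $C'$ of rank at most $j$, join all pairs of landmarks $x,y\in C'$ by edges of length $w_{C'}(x,y)$.
\item For every cluster $C'$ of rank greater than $j$, join $x_C$ to $x_{C'}$ by an edge of length $\hat d(C',x_C)$.
\end{enumerate}
Let $\hat d(C,y)$ be the distance from $x_C$ to $y$ in $H_C$.

Second, we bound the running time. The clusters in (ii) have $b_{C'}<2b_C$, so by~\eqref{equation:sums} the graph $H_C$ has $O(Kb_C)$ edges. Summing over $C$, the light clusters take $\Ot(K^2)$ time. The heavy clusters take $\Ot(qm)$ time.

Third, we prove~\eqref{equation:invariant} for a light cluster $C$ of rank $j$, assuming it for all higher ranks. No edge of $H_C$ is shorter than the distance in $G$ between its endpoints, which gives the left inequality. For the right inequality, let $\pi$ be a shortest path from $x_C$ to $y$. Put $y_0=x_C$, and let $y_{i+1}$ be the last landmark on $\pi$ that is at most $s$ beyond $y_i$. Consecutive landmarks on $\pi$ are at most $s$ apart by Lemma~\ref{lemma:landmarks}, so this sequence reaches $y$. It cuts $\pi$ into pieces of length at most $s$. Any two consecutive pieces have total length greater than $s$, so at most $2d_G(y_i,y)/s+1$ pieces follow $y_i$.

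Using Lemma~\ref{lemma:balls}b, assign each piece to a cluster that contains it. Such a cluster contains a landmark, so it was not discarded. If all pieces after $y_i$ are assigned to clusters of rank at most $j$, then the edges of kind (ii) give
\begin{equation}
\label{equation:suffix}
d_{H_C}(y_i,y)\le(1+\eta)\,d_G(y_i,y)+\gamma\,\bigl(2d_G(y_i,y)/s+1\bigr)\le(1+\eta')\,d_G(y_i,y)+r,
\end{equation}
where we used $\gamma\le s/2\le r$. If this applies with $i=0$, we are done. Otherwise, consider the last piece that is assigned to a cluster $C'$ of rank greater than $j$, and let it end at $y_i$. In $H_C$ we can go from $x_C$ to $x_{C'}$ by an edge of kind (iii), then to $y_i$ by an edge of kind (i), and then to $y$ as in~\eqref{equation:suffix}. Since $d_G(x_{C'},x_C)\le d_G(x_C,y_i)+2r$ and $\eta'\le1$,
\begin{align*}
\hat d(C,y)&\le\hat d(C',x_C)+2r+(1+\eta')\,d_G(y_i,y)+r\\
&\le(1+\eta')\,d_G(x_C,y_i)+4r+7r(\Lambda-j-1)+(1+\eta')\,d_G(y_i,y)+3r\\
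&=(1+\eta')\,d_G(x_C,y)+7r(\Lambda-j).
\end{align*}
This proves~\eqref{equation:invariant}.

Fourth, we output the table. One search from the set $X$ finds a nearest landmark for every vertex $v$, which is within distance $s$ by Lemma~\ref{lemma:landmarks}. Let $p(v)$ be a cluster containing that landmark, so that $d_G(v,x_{p(v)})\le s+2r\le3r$. Set $T[C,C']=\hat d(C,x_{C'})+6r$. By~\eqref{equation:invariant} and the triangle inequality,
\[
d_G(u,v)\le T[p(u),p(v)]\le(1+\eta')\bigl(d_G(u,v)+6r\bigr)+7\Lambda r+6r\le(1+\eta')\,d_G(u,v)+25\Lambda r .
\]
As $25\Lambda r=\beta$, this is an $(\eta',\beta)$-table.
\end{proof}

\subsection{Purely additive error}
\label{subsection:additive}

Our first use of Lemma~\ref{lemma:merge} computes exact distances within the light clusters.

\begin{theorem}
\label{theorem:additive}
Let $G$ be a graph whose edges have length at most $1$, and let $\kappa\le\beta\le n$, where $\kappa=O(\log^3m)$ is as above. A $(0,\beta)$-table for $G$ can be computed deterministically in $\Ot(m\sqrt{n/\beta}+(n/\beta)^2)$ time.
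\end{theorem}

\begin{proof}
Compute the $\beta$-decomposition, and mark $C$ as heavy if $b_C>\sqrt K$. By~\eqref{equation:sums}, there are at most $2\sqrt K$ heavy clusters. In each light cluster $C$, run Dijkstra's algorithm in $G[C]$ from every landmark, and put $w_C=d_{G[C]}$. By~\eqref{equation:sums}, this takes $\Ot(m\sqrt K)$ time in total. Now apply Lemma~\ref{lemma:merge} with $\eta=\gamma=0$, and recall that $K=\Ot(n/\beta)$.
\end{proof}

\begin{corollary}
Let $0<a<1$. In an unweighted graph with $\Ot(n)$ edges, all eccentricities, the diameter and the radius can be approximated with additive error $n^a$ in $\Ot(n^{2-2a}+n^{(3-a)/2})$ time. For $a\le1/3$, this is $\Ot(n^{2-2a})$.
\end{corollary}

For $a\le1/3$, the exponent matches the SETH lower bound for the diameter in~\cite{chechik}.

\subsection{Putting it together}
\label{subsection:together}

Our second use of Lemma~\ref{lemma:merge} is recursive. For dense graphs we need one known result as a base case.

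\begin{fact}[Dor, Halperin and Zwick~\cite{dhz}]
\label{fact:dhz}
There is a constant $c_0\ge1$ such that all distances in an unweighted $n$-vertex graph can be approximated from above, with additive error at most $c_0\log_2n$, in deterministic $\Ot(n^2)$ time.
\end{fact}

\begin{theorem}
\label{theorem:nearadditive}
Let $G$ be a graph with $m$ edges of total length $L$, and let $\beta>0$. An $(\eps,\beta)$-table for $G$ can be computed deterministically
\begin{enumerate}[noitemsep,label=(\alph*)]
\item in $\Ot(m\eps^{-2}+(L/\beta)^2)$ time;
\item in $\Ot((m+(n/\beta)^2)\,\eps^{-2})$ time, if $G$ is unweighted and $\beta\ge c_0\log_2n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), subdivide each edge of length $\ell$ into $\lceil\ell m/L\rceil$ equal parts, and multiply all lengths and $\beta$ by $m/L$. The new graph has at most $2m$ edges, each of length at most $1$. So it suffices to prove the bound $\Ot(m\eps^{-2}+(m/\beta)^2)$ for graphs whose edges have length at most $1$.

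First, we state the algorithm. Let $\theta=2\kappa\Lambda/\eps$. A call receives a connected subgraph $H$, with $n_H$ vertices and $m_H$ edges, and an additive error $\beta_H$. The first call receives $G$ and $\beta$. There are three cases.
\begin{enumerate}[noitemsep]
\item If $\beta_H\ge n_H$, return the table whose only entry is $\beta_H$.
\item Otherwise, if $\beta_H\le\kappa$, return all exact distances, using Dijkstra's algorithm from every vertex.
\item Otherwise, compute the $\beta_H$-decomposition of $H$. Mark $C$ as heavy if $m_C>m_H/(2\theta^2)$. For each light cluster $C$, recurse on $H[C]$ with additive error $\gamma=\beta_H/\theta$, and let $w_C$ be given by the returned table. Apply Lemma~\ref{lemma:merge}.
\end{enumerate}

Second, we prove correctness. Cases~1 and~2 return $(0,\beta_H)$-tables. Case~3 has $1<\beta_H<n$, and the additive error at least halves in each recursive call. So at most $\Lambda$ calls of Case~3 are nested. In each of them $s=\beta_H/\kappa$, so Lemma~\ref{lemma:merge} increases the multiplicative error by $2\gamma/s=\eps/\Lambda$. By induction from the leaves of the recursion, the multiplicative error never exceeds $\eps\le1$, and the first call returns an $(\eps,\beta)$-table.

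Third, we bound the running time. Apart from its recursive calls, a call takes
\[
\Ot\bigl(1+\theta^2m_H+(m_H/\beta_H)^2\bigr)
\]
time. In Case~2 this holds because $\beta_H\le\kappa$. In Case~3 it follows from Lemma~\ref{lemma:merge}, because~\eqref{equation:sums} allows at most $4\theta^2$ heavy clusters. We charge the term $1$ to the parent call. By~\eqref{equation:sums}, the sum of $m_H$ over the calls at one depth is at most $(1+1/\Lambda)^\Lambda m=O(m)$. For the quadratic term, the recursive calls made by $H$ satisfy
\begin{equation}
\label{equation:potential}
\sum_{C\text{ light}}\Bigl(\frac{m_C}{\beta_H/\theta}\Bigr)^2\le\frac{\theta^2}{\beta_H^2}\cdot\frac{m_H}{2\theta^2}\cdot\sum_Cm_C\le\Bigl(\frac{m_H}{\beta_H}\Bigr)^2 .
\end{equation}
So the quadratic terms at one depth sum to at most $(m/\beta)^2$. There are at most $\Lambda+1$ depths and $\theta=\Ot(1/\eps)$, which proves (a).

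For (b), we do not subdivide, and we make two changes. Case~2 now applies when $\beta_H\le\theta c_0\log_2n$, and uses Fact~\ref{fact:dhz}. In Case~3, we mark $C$ as heavy if $n_C>n_H/(2\theta^2)$. Every call now has $\beta_H\ge c_0\log_2n$, so Case~2 again returns a $(0,\beta_H)$-table. Case~3 has $\beta_H>\theta\ge\kappa$ and at most $4\theta^2$ heavy clusters, as before. A call takes $\Ot(1+\theta^2m_H+\theta^2(n_H/\beta_H)^2)$ time, and~\eqref{equation:potential} holds with vertex counts in place of edge counts. Summing over the depths proves (b).
\end{proof}

If one vertex has eccentricity $R$, then every eccentricity lies in $[R/2,2R]$. An $(\eps/2,\eps R/4)$-table therefore gives $(1+\eps)$-approximations of all eccentricities. Theorem~\ref{theorem:nearadditive} has the following consequence.

\begin{corollary}
In an unweighted graph of diameter $D$, all eccentricities can be $(1+\eps)$-approximated in $\Ot(m\eps^{-2}+(m/(\eps D))^2)$ time. If $\eps$ is fixed and $D\ge\sqrt n$, then $\Ot(m)$ time suffices.
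\end{corollary}

\section{Low density graphs}
\label{section:lowdensity}

In this section, we apply Theorem~\ref{theorem:nearadditive}a to graphs of small growth. The algorithms do not need to know the growth.

\subsection{Growth and total length}

We first relate growth to the graph classes from the introduction.

\begin{lemma}
\label{lemma:classes}
\begin{enumerate}[noitemsep,label=(\alph*)]
\item A $\lambda$-lanky graph in $\mathbb R^d$ has growth $O(\lambda^{2/d}m^{1-2/d})$.
\item An unweighted simple graph in which every ball of radius $r\ge1$ has at most $cr^2$ vertices has growth $c^2$.
\item If $G$ has growth $g$ and each edge length is multiplied by a factor in $[1,\alpha]$, then the new graph has growth $\alpha^2g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the vertices within graph distance $r$ of $v$ lie in a Euclidean ball of radius $r$. A maximal $(s/3)$-separated subset of them has $O((r/s)^d)$ elements, and the balls of radius $s/3$ around these elements cover them all. An edge of length at least $s$ has at most one endpoint in such a ball, so each ball accounts for at most $\lambda$ of these edges. Their number $z$ is thus $O(\lambda(r/s)^d)$. Also $z\le m$, so $z\le z^{2/d}m^{1-2/d}=O(\lambda^{2/d}m^{1-2/d}(r/s)^2)$.

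For (b), only $s\le1$ matters. The degrees are at most $c$, so at most $c^2\max(1,r^2)\le c^2(r/s)^2$ edges have an endpoint in a ball of radius $r$. For (c), distances do not decrease, and an edge of new length at least $s$ had length at least $s/\alpha$.
\end{proof}

The next lemma is the only place where we use growth. It is a version of the length bound of Driemel, Har-Peled and Wenk~\cite{dhw} for the graph metric.

\begin{lemma}
\label{lemma:length}
Let $G$ have growth $g$, and let $v$ be a vertex. Let $F$ be a set of edges, each of which has length at most $r$ and an endpoint within distance $r$ of $v$. Then $F$ has total length at most $2r\sqrt{g|F|}$.
\end{lemma}

\begin{proof}
Let $\ell_j$ be the $j$th largest length in $F$. Definition~\ref{definition:growth} gives $j\le g(r/\ell_j)^2$, so $\ell_j\le r\sqrt{g/j}$. Sum over $j$.
\end{proof}

\subsection{Bounded spread case}

We first build an oracle for a polynomial range of distances. We state it for an auxiliary graph $H$, since the next subsection applies it to contractions of $G$.

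\begin{lemma}
\label{lemma:range}
Let $H$ be a graph with $m_H\le m$ edges, let $g\ge1$, and let $\rho_0>0$. Assume the following.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item The diameter of $H$ is at most $2^I\rho_0$, for a given positive integer $I=O(\Lambda)$.
\item For all $r\ge\rho_0$ and all vertices $v$, every set $F$ of edges that have length at most $r$ and an endpoint within distance $r$ of $v$ has total length at most $4r\sqrt{g|F|}$.
\end{enumerate}
In $\Ot(gm_H\eps^{-2})$ time one can build a data structure that, given vertices $u,v$ with $d_H(u,v)\ge\rho_0$, returns a $(1+\eps)$-approximation of $d_H(u,v)$ in $O(1)$ time.
\end{lemma}

\begin{proof}
Let $\rho_i=2^i\rho_0$, and let $\mu$ be $28\Lambda I$ rounded up to a power of two.

First, we build hierarchies of partitions, following the idea of~\cite{mendelnaor}. Let $A$ be the set of \emph{active} vertices, which initially contains all vertices. Level $I$ of a hierarchy has the single part $V(H)$. For $i=I-1,\dots,0$, apply Lemma~\ref{lemma:balls} to the subgraph induced by each part of level $i+1$, with $\rho=\rho_i$, $\delta=1/(2I)$, and the indicator of $A$ as a weight function. The kernels form the parts of level $i$. Each part of level $i$ induces a subgraph of radius at most $\mu\rho_i$.

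An active vertex is \emph{settled} by the hierarchy if it lies in no fringe at any level. By Lemma~\ref{lemma:balls}b and downward induction on $i$, a path of length at most $\rho_i$ that starts at a settled vertex stays inside its part of level $i$. By Lemma~\ref{lemma:balls}c, at most $I\delta|A|=|A|/2$ active vertices are not settled. Remove the settled vertices from $A$, and build another hierarchy. After $O(\Lambda)$ hierarchies, every vertex has been settled.

Second, we build the tables. Let $C$ be a part of level $i$ in some hierarchy, and let $H[C]$ have $m_C$ edges. Delete from $H[C]$ the edges longer than $2\mu\rho_i$, which does not change its distances. By (ii), the other edges have total length at most $8\mu\rho_i\sqrt{gm_C}$. So Theorem~\ref{theorem:nearadditive}a builds an $(\eps/2,\eps\rho_i/(8\mu))$-table for $H[C]$ in $\Ot(1+gm_C\eps^{-2})$ time. The parts of a level are disjoint, so all tables together take $\Ot(gm_H\eps^{-2})$ time. Each vertex stores its part and its table index for every level of every hierarchy. We also preprocess each hierarchy, viewed as a tree, for constant time lowest common ancestor queries~\cite{lca}.

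Third, we answer a query. Take the hierarchy that settled $u$, and find the lowest level $i$ at which $u$ and $v$ share a part. Then
\[
\rho_i/2\le d_H(u,v)\le2\mu\rho_i .
\]
The right inequality follows from the radius of the part. The left inequality holds for $i=0$ by assumption, and for $i\ge1$ because $u$ is settled and level $i-1$ separates it from $v$. Let $j=\min(I,\,i+\log_2(2\mu))$. Then $\rho_j\ge d_H(u,v)$, so the part of level $j$ that contains $u$ also contains a shortest path from $u$ to $v$. We return the entry of its table. The additive error is at most $\eps\rho_j/(8\mu)\le\eps\rho_i/4\le(\eps/2)\,d_H(u,v)$, as required.
\end{proof}

\subsection{Unbounded spread case}

We now allow arbitrary edge lengths.

\begin{theorem}
\label{theorem:growth}
Let $G$ be a graph with $m$ edges and growth $g$. In deterministic $\Ot(gm\eps^{-2})$ time, one can compute $(1+\eps)$-approximations of all eccentricities, and construct a $(1+\eps)$-approximate distance oracle with $O(1)$ query time.
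\end{theorem}

\begin{proof}
For the eccentricities, compute the eccentricity $R$ of one vertex. Delete the edges longer than $2R$, as they lie on no shortest path. By Lemma~\ref{lemma:length}, the other edges have total length at most $4R\sqrt{gm}$. So Theorem~\ref{theorem:nearadditive}a gives an $(\eps/2,\eps R/4)$-table in $\Ot(gm\eps^{-2})$ time, and we read off the eccentricities.

For the oracle, we may assume $\eps\ge1/m$, since otherwise there is time to compute all distances exactly. Let $Q=2n/\eps$. For an integer $j$, a \emph{$j$-component} is a connected component of the spanning subgraph formed by the edges shorter than $Q^j$. For $u\ne v$, let $j(u,v)$ be the least $j$ such that $u$ and $v$ lie in the same $j$-component. For this $j$, some edge has length in $[Q^{j-1},Q^j)$, and $Q^{j-1}\le d_G(u,v)<nQ^j$.

First, we describe the preprocessing. For each $j$ such that some edge has length in $[Q^{j-1},Q^j)$, form a graph $G_j$. To do so, delete the edges of length at least $Q^{j+1}$, contract the $(j-2)$-components, and remove loops and isolated vertices. Each edge of $G$ survives in at most three of these graphs. They can all be built in $\Ot(m)$ time, by sorting the edges and using a union-find structure.

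Write $\bar u$ for the image of $u$ in $G_j$, and put $\rho_0=Q^{j-1}$. A simple path in $G_j$ extends to a path in $G$ by adding fewer than $n$ contracted edges. Hence
\begin{equation}
\label{equation:contract}
d_G(u,v)\le d_{G_j}(\bar u,\bar v)+nQ^{j-2}=d_{G_j}(\bar u,\bar v)+\eps\rho_0/2 .
\end{equation}
We apply Lemma~\ref{lemma:range}, with $\eps/2$ in place of $\eps$, to each connected component of $G_j$. Condition (i) holds because the diameter is at most $nQ^2\rho_0$. Condition (ii) follows from Lemma~\ref{lemma:length} with radius $2r$, because by~\eqref{equation:contract} a ball of radius $r\ge\rho_0$ in $G_j$ corresponds to a subset of a ball of radius $2r$ in $G$. The total time is $\Ot(gm\eps^{-2})$.

Second, we answer a query with $u\ne v$. Let $j=j(u,v)$. A shortest path from $u$ to $v$ has length less than $nQ^j\le Q^{j+1}$, so none of its edges is deleted in $G_j$. Every path from $\bar u$ to $\bar v$ uses an edge of length at least $Q^{j-1}$. Thus $\rho_0\le d_{G_j}(\bar u,\bar v)\le d_G(u,v)$. We return the estimate of Lemma~\ref{lemma:range} plus $\eps\rho_0/2$. By~\eqref{equation:contract}, this lies between $d_G(u,v)$ and $(1+\eps)\,d_G(u,v)$.

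Third, we show how to find $j$, $\bar u$ and $\bar v$ in constant time. The distinct vertex sets of all $j$-components form a tree under inclusion, with $O(n)$ nodes and with the vertices as leaves. Label each internal node with the least $j$ for which it is a $j$-component, and label the leaves with $-\infty$. Labels strictly decrease towards the leaves. The lowest common ancestor $z$ of $u$ and $v$ has label $j=j(u,v)$. The vertex $\bar u$ is the first node with label at most $j-2$ on the way from $z$ to $u$, so it is a child or a grandchild of $z$. Lowest common ancestor and level ancestor queries~\cite{lca,levelancestor} find it in constant time. Each node stores its name, if it has one, in the two graphs $G_j$ indexed by the labels of its parent and grandparent. We find $\bar v$ in the same way.
\end{proof}

The stretch factor of a geometric graph is the maximum, over all pairs of vertices, of their graph distance divided by their Euclidean distance. It reduces to distance queries as follows.

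\begin{fact}[Narasimhan and Smid~\cite{ns}, using~\cite{ck}]
\label{fact:stretch}
Given $n$ points in the plane, one can compute $O(n\eps^{-2})$ pairs of them in $O(n\log n+n\eps^{-2})$ time, such that the stretch factor of any geometric graph on these points is at most $1+\eps$ times the largest ratio attained by one of these pairs.
\end{fact}

\begin{theorem}
\label{theorem:lowdensity}
Let $G$ be a $\lambda$-low-density or $\lambda$-lanky graph in $\mathbb R^d$ with $n$ vertices. In deterministic $\Ot(\lambda^2n^{2-2/d}\eps^{-2})$ time, one can construct a $(1+\eps)$-approximate distance oracle with $O(1)$ query time, and compute $(1+\eps)$-approximations of all eccentricities, the diameter and the radius. If $d=2$, the same holds for the stretch factor.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:classes}a and $m\le\lambda n$, we have $gm=O(\lambda^{2/d}m^{2-2/d})=O(\lambda^2n^{2-2/d})$. Apply Theorem~\ref{theorem:growth}. For the stretch factor, use accuracy $\eps/3$, query the oracle on the pairs of Fact~\ref{fact:stretch}, and return the largest ratio multiplied by $1+\eps/3$.
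\end{proof}

\section{Lower bound}
\label{section:lowerbound}

In this section, we show that the running time of Theorem~\ref{theorem:lowdensity} is optimal for the diameter. We reduce from Orthogonal Vectors.

\begin{fact}[Williams~\cite{williams}]
\label{fact:ov}
Assume SETH. For every $\delta>0$ there is a constant $c$ such that no algorithm solves the following problem in $O(M^{2-\delta})$ time. Given two lists $A$ and $B$ of $M$ vectors in $\{0,1\}^k$, with $k\le c\log M$, decide whether some $x\in A$ and $y\in B$ have no common $1$.
\end{fact}

A \emph{placement} of an unweighted graph maps its vertices to $\mathbb Z^d$, so that adjacent vertices go to equal or neighbouring lattice points. Its \emph{congestion} is the largest number of vertices mapped to one point. We first build a hard graph with a placement of small congestion, and then turn it into a low density graph.

\begin{lemma}
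\label{lemma:gadget}
Let $2\le\ell\le R$ be powers of two, and let $A$ and $B$ each contain $M=R^d/\ell$ vectors in $\{0,1\}^k$. In $O(kR^d\log R)$ time, one can construct a number $h\le dR$, an unweighted graph $H$ with maximum degree at most $4$ and at least $R^d$ vertices, and a placement of $H$ with congestion $O(k\log R)$. The diameter of $H$ is at least $2h+8\ell$ if there is an orthogonal pair, and at most $2h+6\ell+O(k)$ otherwise.
\end{lemma}

\begin{proof}
Append the coordinates $(1,0)$ to each vector of $A$ and $(0,1)$ to each vector of $B$, and increase $k$ by two. This does not change the answer, and any two vectors in the same list now have a common $1$.

First, we build a tree. Start with a root at the origin. For $i=1,\dots,d$, go through the powers of two $t<R$ in decreasing order, using only $t\ge\ell$ when $i=1$. In the round for $i$ and $t$, attach two paths of $t$ edges to each current leaf. One is placed by walking $t$ steps in the $i$th direction. The other walks $t/2$ steps in that direction and returns, or stays in place if $t=1$. In the end, all leaves have the same depth $h\le dR$. They occupy the $M$ points of $\{0,\dots,R-1\}^d$ whose first coordinate is a multiple of $\ell$. Within a round, the paths attached to different leaves lie on disjoint segments, so the congestion is $O(\log R)$.

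Second, we build the graph. Let $\mathcal D$ consist of a left and a right copy of the tree, with their roots identified. Assign the vectors of $A$ to the left leaves and those of $B$ to the right leaves. Take $k$ copies $\mathcal D_1,\dots,\mathcal D_k$ of $\mathcal D$. A \emph{spoke} is a path of $\ell$ edges. For each vector $x$, add a node $v_x$. Join it by a spoke to the leaf of $x$ in $\mathcal D_i$ whenever $x_i=1$, and attach to it a pendant path of $2\ell$ edges, called its \emph{tail}. Add a node $z$, and join it by a spoke to the root of each $\mathcal D_i$.

Place $v_x$ at the position of its leaf, and $z$ at the origin. A spoke walks $\ell/2$ steps in the first direction and returns, and a tail does so twice. The congestion is $O(k\log R)$, and the tails alone have more than $R^d$ vertices.

Third, we bound the diameter. Every vertex outside the tails is within distance $h+2\ell$ of $z$. So any two vertices, of which at most one is on a tail, are within distance $2h+6\ell$. If $x$ and $y$ have a common $1$, then $v_x$ and $v_y$ are within distance $2h+2\ell$, so the vertices of their tails are within distance $2h+6\ell$. Thus the diameter is at most $2h+6\ell$ when there is no orthogonal pair.

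Now let $x\in A$ and $y\in B$ be orthogonal, and consider a simple path from $v_x$ to $v_y$. Projected to $\mathcal D$, it becomes a walk from a left leaf to a right leaf, so it has at least $2h$ tree edges. It first enters some $\mathcal D_i$ with $x_i=1$, and finally leaves some $\mathcal D_{i'}$ with $y_{i'}=1$. Since $i\ne i'$, and changing copies takes two spokes, it traverses at least four spokes. So the ends of the two tails are at distance at least $2h+8\ell$.

Finally, we reduce the degrees. Replace $z$ and each $v_x$ by a path with one vertex per incident edge, placed at a single point. No distance decreases. Each route used for the upper bound visits at most three replaced nodes, so it becomes longer by $O(k)$.
\end{proof}

\begin{lemma}
\label{lemma:drawing}
Let $H$ be an unweighted graph with $N$ vertices, maximum degree at most $4$, and a placement $\phi$ of congestion $\chi$. In $\Ot(\chi N)$ time, one can construct a number $W$ and a $\lambda$-low-density graph $G$ in $\mathbb R^d$ with between $N$ and $O(\chi N)$ vertices, such that $|\diam(G)/W-\diam(H)|\le2$. Here $\lambda$ depends only on $d$.
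\end{lemma}

\begin{proof}
Greedily colour the vertices with colours $0,\dots,Q/2-1$, for an even $Q=O(\chi)$, so that distinct vertices $u,v$ with $\|\phi(u)-\phi(v)\|_\infty\le4d+2$ get different colours. Put
\[
\psi(v)=Q\,\phi(v)+2\col(v)\cdot(1,\dots,1),\qquad W=2dQ .
\]
For an edge $uv$, the $\ell_1$-distance between $\psi(u)$ and $\psi(v)$ is even and at most $W$. Draw the edge as a lattice walk with exactly $W$ steps. The walk starts at $\psi(u)$, spends its surplus steps going out and back in the first direction, and then corrects the coordinates one at a time. Let $G$ be the subdivision of $H$ that has one edge for each step.

We claim that each lattice point $y$ carries $O(1)$ vertices of $G$. Suppose that the walk of $uv$ visits $y$. Since $d\ge2$, there are $w\in\{u,v\}$ and $i$ with $y_i=\psi(w)_i$. Then $y_i\bmod Q$ determines the colour of $w$, and $\|y-Q\phi(w)\|_\infty\le(2d+1)Q$. By the choice of the colouring, $y$ and $i$ determine $w$. So at most $4d$ walks visit $y$, and each does so at most three times. This proves the claim.

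Let $G$ have $n$ vertices. Move each of them by at most $1/n^2$ to make them distinct, which changes each distance by at most $1$. All edges now have length at most $2$, and by the claim, a ball of radius at most $2$ meets $O(1)$ edges. So $G$ has constant density. Before the perturbation, its diameter was between $W\diam(H)$ and $W(\diam(H)+1)$, which gives the stated bound.
\end{proof}

\begin{theorem}
\label{theorem:lowerbound}
Assume SETH. Fix $d\ge2$ and $0\le a<1/d$ with $(d,a)\ne(2,0)$, and let $\eps=n^{-a}/(2d+7)$. There is a constant $\lambda$ such that, for every $\delta>0$, no algorithm computes a $(1+\eps)$-approximation of the diameter of $n$-vertex $\lambda$-low-density graphs in $\mathbb R^d$ in $O(n^{2-2/d-\delta}\eps^{-2})$ time.
\end{theorem}

\begin{proof}
Take an instance of the problem in Fact~\ref{fact:ov}. For a power of two $R$, let $\ell$ be $R^{1-ad}$ rounded up to a power of two, so that $\ell\le R$. Choose the least $R$ with $R^d/\ell\ge M$, and repeat vectors until each list has exactly $R^d/\ell$ of them. Then $M=\Theta(R^{d-1+ad})$.

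Apply Lemmas~\ref{lemma:gadget} and~\ref{lemma:drawing} to obtain $G$. It has $n=\Ot(R^d)$ vertices, and $n\ge R^d$. Since $k=O(\log M)$ while $\ell$ is polynomial in $M$, the following holds for large $M$. The diameter of $G$ is at least $W(2h+7.5\ell)$ if there is an orthogonal pair, and at most $W(2h+6.5\ell)$ otherwise. The ratio of these two values exceeds
\[
1+\frac{\ell}{(2d+7)R}\;\ge\;1+\frac{R^{-ad}}{2d+7}\;\ge\;1+\eps .
\]
So a $(1+\eps)$-approximation decides the instance.

We have $n^{2-2/d+2a}=M^{2+o(1)}$, and the exponent $2-2/d+2a$ is greater than $1$. Hence building $G$ and running an $O(n^{2-2/d+2a-\delta})$ time algorithm on it takes $O(M^{2-\delta'})$ time, where $\delta'>0$ depends only on $d$, $a$ and $\delta$. This contradicts Fact~\ref{fact:ov}.
\end{proof}

The excluded case $(d,a)=(2,0)$ is the one in which our algorithm is already near-linear. For $a\ge1/d$, the bound of Theorem~\ref{theorem:lowdensity} is at least quadratic, and all distances can be computed exactly in $\Ot(n^2)$ time.

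\section{Conclusion}

We have shown that a coarse table of all distances in an undirected graph can be filled in time close to its size. For low density graphs in the plane, this gives an approximate distance oracle whose size and deterministic preprocessing time are near-linear and whose query time is constant. Under SETH, it determines the complexity of approximating the diameter of low density graphs in every dimension, and of approximating the diameter of sparse graphs with additive error up to $n^{1/3}$.

Several questions remain. Can a sparse graph be handled with purely additive error $n^a$ in $\Ot(n^{2-2a})$ time for $1/3<a\le1/2$? Theorem~\ref{theorem:nearadditive}a achieves this when the diameter is $O(\sqrt n)$, so a counterexample would need a larger diameter. How many of our logarithmic factors are necessary? Can the tables be maintained in near-linear total time while roads are closed one after another? Finally, disc neighbourhood systems and graphs of bounded crossing degeneracy, two further models discussed in~\cite{gw}, can have large growth. Do they admit approximate distance oracles with near-linear preprocessing?

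\end{document}
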